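\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rng}{range}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\title{Large ordinals without the Threshold Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $j$ be a nontrivial elementary embedding of $V_\lambda$ into itself, and let $\gamma_0<\gamma_1<\cdots$ be the critical points of the embeddings that $j$ generates under application. Jech described the closure $\Omega$ of these ordinals under inverse images, assuming a Threshold Hypothesis about the cyclic left distributive algebras (Laver tables).

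We describe $\Omega$ with no such assumption. It has order type $\omega$, its $2^n$th element is $\gamma_n$, and the embeddings act on it through the multiplication tables of the cyclic algebras. It follows that Laver's conjecture, that every member of $\Omega$ is simple, is false. It also follows from the existence of $j$ that the Threshold Hypothesis fails in every sufficiently large cyclic algebra.
\end{abstract}

\maketitle

\section{Introduction}

Fix a limit ordinal $\lambda$ and an elementary embedding $j:V_\lambda\to V_\lambda$ with critical point $\kappa$. The existence of $j$ is our only assumption beyond ZFC. Let $\cE$ be the set of all elementary embeddings of $V_\lambda$ into itself. We include the identity, and put $\crit(\id)=\lambda$. By Kunen \cite{Ku}, the critical sequence of every nontrivial $e\in\cE$ is cofinal in $\lambda$. Consequently $V_\lambda$ is a model of ZFC, and $e$ moves every ordinal in the interval $[\crit(e),\lambda)$.

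For $a,b\in\cE$, the application $ab=\bigcup_{\beta<\lambda}a(b\restriction V_\beta)$ is again in $\cE$. We write $ax$ for $a(x)$, and $g[X]$ for the pointwise image of $X\cap\dom(g)$ under a function $g$. Elementarity gives
\begin{equation}\label{laws}
a\circ b=(ab)\circ a,\qquad (a\circ b)c=a(bc),\qquad \crit(ab)=a(\crit(b))\quad(b\ne\id).
\end{equation}
Let $\cA$ be generated from $j$ by application; it is the free left distributive (LD) algebra on one generator \cite{L1}. Let $\cP$ consist of all finite compositions of members of $\cA$, including $\id$. The set $\cP$ is closed under application. By a theorem of Laver and Steel \cite{L2}, the critical points of members of $\cA$ form a set
\[
\Gamma=\{\gamma_0<\gamma_1<\gamma_2<\cdots\}
\]
of order type $\omega$. Every member of $\cP$ maps $\Gamma$ into $\Gamma$.

\begin{definition}[\cite{J}]
For $a\in\cE$ and $\beta<\lambda$, put
\[
a''\beta=\sup\{a\xi:\xi<\beta\},\qquad a^-\beta=\min\{\xi:a\xi\ge\beta\}.
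\]
Closing $\Gamma$ under the operations $a''$ $(a\in\cA)$ gives the set $\Sigma$ of \emph{simple} ordinals. Closing $\Gamma$ under the operations $a^-$ $(a\in\cA)$ gives the set $\Omega$. Equivalently,
\[
\Sigma=\{a''\gamma:a\in\cP,\ \gamma\in\Gamma\},\qquad
\Omega=\{a^-\gamma:a\in\cP,\ \gamma\in\Gamma\}.
\]
\end{definition}

Dougherty showed that $\Sigma\subseteq\Omega$ \cite[Lemma 1.3]{J}, and Laver conjectured that the two sets are equal. Jech \cite{J} derived this conjecture, together with a description of $\Omega$, from the Threshold Hypothesis (TH). This is a statement about the cyclic LD algebras $A_n$, which he checked by computer for $n\le30$. He used a second conjecture, the Uniqueness Hypothesis (UH), to show that his representation of the ordinals is unique. More is now known about the critical points (see \cite{D1,D2,DJ,Q}) and about thresholds (see \cite{B}). But we know of no work that decides TH or Laver's conjecture, or that determines the order type of $\Omega$ without TH.

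We determine $\Omega$ outright, and the answer differs from the conjectured one.

\begin{itemize}
\item $\Omega$ has order type $\omega$, and it has exactly $2^n-1$ elements strictly between $\gamma_n$ and $\gamma_{n+1}$. We identify these ordinals and compute the operations $a$, $a''$ and $a^-$ on them from the algebras $A_n$ (Theorem~\ref{main}).
\item We determine which members of $\Omega$ are simple, and find the cofinality of each member (Theorem~\ref{simple}). Jech's uniqueness theorem holds without TH or UH (Corollary~\ref{unique}).
\item Laver's conjecture is false. There is a counterexample between $\gamma_n$ and $\gamma_{n+1}$ for every $n\ge2$ (Corollary~\ref{false}).
\item TH fails in $A_n$ for all sufficiently large $n$. In fact every threshold from $2$ to $2^{k-1}$ occurs with period $2^k$ (Theorem~\ref{thresholds}). This also answers a question of Biane \cite{B}.
\end{itemize}

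The proofs rest on an ordinal $\rho(e,\theta)$, defined in Section 3 from the Skolem hulls of the range of an embedding $e$. It decreases when $e$ is applied to another embedding. The idea of getting such a descent from the objects $(ef)(x)$ comes from Steel's theorem (\cite{St}, \cite[Theorem 9]{L2}) and from Dougherty's proof of it \cite[Theorem 2.2]{D2}. Those proofs use the order type of a set of represented ordinals. We use the first closure point below $\theta$, and this turns out to be a member of $\Omega$.

Limit ordinals are understood to be nonzero. We shall often use the following immediate consequence of the definitions: if $\alpha$ is a limit ordinal, then
\begin{equation}\label{gap}
a^-\beta=\alpha\quad\text{if and only if}\quad a''\alpha\le\beta\le a\alpha .
\end{equation}

\section{Embeddings and the cyclic algebras}

This section collects known facts; see \cite{L2}, \cite[Section 2]{D2} and \cite[Section 2]{J}.

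The cyclic algebra $A_n$ is the set $\{0,\dots,2^n-1\}$ with the unique LD operation $*_n$ satisfying $a*_n1=a+1\bmod 2^n$. Arguments of $*_n$ are read modulo $2^n$, and reduction modulo $2^n$ maps $A_r$ homomorphically onto $A_n$ whenever $r\ge n$. The row $x\mapsto a*_nx$ has a period $p_n(a)=2^k\le 2^n$, and
\begin{equation}\label{row}
a<a*_n1<\dots<a*_n(2^k-1),\qquad a*_n2^k=a*_n0=0 .
\end{equation}
For $a<2^n$, the period $p_{n+1}(a)$ is either $p_n(a)$ or $2p_n(a)$.

For a limit ordinal $\theta<\lambda$ and $a,b\in\cE$, write $a\equiv_\theta b$ if $ax\cap V_\theta=bx\cap V_\theta$ for all $x\in V_\theta$. The same equation then holds for all $x\in V_\lambda$, because $ax\cap V_\eta=a(x\cap V_\eta)\cap V_\eta$ for every $\eta<\theta$. In particular, $a\beta<\theta$ implies $b\beta=a\beta$. Let $j_0=\id$ and $j_{i+1}=j_ij$.

\begin{theorem}[Laver \cite{L2}]\label{laver}
\leavevmode
\begin{enumerate}
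\item[(a)] If $2^s$ is the largest power of $2$ dividing $i>0$, then $\crit(j_i)=\gamma_s$. Moreover, $j_{2^n}\gamma_n=\gamma_{n+1}$.
\item[(b)] For every $a\in\cP$ there is a unique $i<2^n$, denoted $[a]_n$, such that $a\equiv_{\gamma_n}j_i$. We have $[j_i]_n=i\bmod2^n$ and $[ab]_n=[a]_n*_n[b]_n$.
\end{enumerate}
\end{theorem}

Since $(a\circ j_i)j=aj_{i+1}$, it follows that
\begin{equation}\label{comp}
[a\circ j_i]_n+1\equiv[aj_{i+1}]_n\pmod{2^n}.
\end{equation}
Since $a\gamma_k=\crit(aj_{2^k})$, we also have
\begin{equation}\label{period}
a\gamma_k\ge\gamma_n\quad\text{if and only if}\quad p_n([a]_n)\le2^k .
\end{equation}
Hence, for $i<2^n$,
\begin{equation}\label{double}
j_i\gamma_k=\gamma_n\quad\text{if and only if}\quad p_n(i)=2^k\text{ and }p_{n+1}(i)=2^{k+1}.
\end{equation}
Finally, $2^n*_{n+2}i=2^n+i$ for $1\le i\le2^n$ \cite[(2.13)]{J}. By \eqref{comp} this gives
\begin{equation}\label{shift}
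[j_{2^n}\circ j_i]_{n+2}=[j_{2^n}\circ j_i]_{n+1}=2^n+i\qquad(0\le i<2^n).
\end{equation}

\section{Hulls and their closure ordinals}

Throughout this section the embeddings are arbitrary members of $\cE$, and $\theta,\theta'$ are inaccessible cardinals below $\lambda$.

\begin{definition}
For $e\in\cE$ and a limit ordinal $\mu<\lambda$, let
\[
H(e,\mu)=\{(ef)(x): f\in V_\lambda\text{ is a function and }x\in V_\mu\cap\dom(ef)\}.
\]
Let $\rho(e,\theta)$ be the least limit ordinal $\mu$ such that $H(e,\mu)\cap\theta\subseteq\mu$.
\end{definition}

Constant functions and identity functions show that $H(e,\mu)$ includes $\rng(e)\cup V_\mu$. It is an elementary submodel of $V_\lambda$, by the usual argument. Indeed, suppose that $V_\lambda\models\exists y\,\varphi(y,(ef_1)(x_1),\dots,(ef_r)(x_r))$ with $x_1,\dots,x_r\in V_\mu$. Choose $g\in V_\lambda$ that assigns to each $(z_1,\dots,z_r)\in V_\mu$ a witness to $\exists y\,\varphi(y,f_1(z_1),\dots,f_r(z_r))$ whenever there is one. Then $(eg)(x_1,\dots,x_r)$ is a witness in $H(e,\mu)$.

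\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] $\rng(e)\cap\theta\subseteq\rho(e,\theta)\le\theta$.
\item[(b)] If $\rng(e)\subseteq\rng(e')$ and $\theta\le\theta'$, then $\rho(e,\theta)\le\rho(e',\theta')$.
\item[(c)] If $e\equiv_\theta e'$, then $\rho(e,\theta)=\rho(e',\theta)$. Moreover, a single formula defines $\rho(e,\theta)$ in $V_\lambda$ from the parameters $\theta$ and $e\restriction V_\beta$, whenever $\theta<\beta<\lambda$.
\item[(d)] $\rho(e,\theta)<\theta$ if and only if $\crit(e)<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. Under the hypotheses of (b) we have $H(e,\mu)\cap\theta\subseteq H(e',\mu)\cap\theta'$ for every $\mu$, which proves (b). For $\mu\le\theta$, the set $H(e,\mu)\cap\theta$ is determined by the functions
\[
ef\cap V_\theta=e(f\cap V_\theta)\cap V_\theta ,
\]
and (c) follows.

If $\crit(e)\ge\theta$, then $\rho(e,\theta)=\theta$ by (a). Suppose that $\crit(e)<\theta$, and let $\xi$ be the last term of the critical sequence of $e$ below $\theta$. Then $e\xi\ge\theta$, so $ef\cap V_\theta=e(f\cap V_\xi)\cap V_\theta$ for every $f$. There are thus fewer than $\theta$ functions of the form $ef\cap V_\theta$. Hence $H(e,\mu)\cap\theta$ is bounded in $\theta$ for every limit $\mu<\theta$. Choose limit ordinals $\mu_0<\mu_1<\cdots$ below $\theta$ with $H(e,\mu_r)\cap\theta\subseteq\mu_{r+1}$. Then $\rho(e,\theta)\le\sup_r\mu_r<\theta$.
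\end{proof}

\begin{lemma}\label{star}
Suppose that $\mu=\rho(e,\theta)<\theta$. Let $H=H(e,\mu)$, and let $\theta^*$ be the least ordinal in $H$ that is at least $\theta$. Then:
\begin{enumerate}
\item[(a)] $H\cap\theta^*=\mu$, and $\mu$ is a strong limit cardinal.
\item[(b)] If $g\in H$ is a function and $\eta<\mu$, then $g[V_\eta]\cap\theta^*$ is a bounded subset of $\mu$.
\item[(c)] $\theta^*$ is inaccessible, and $\rho(e,\theta^*)=\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ordinal $\theta^*$ exists because $e\theta\in H$, and $H\cap\theta^*=H\cap\theta=\mu$. If $\eta<\mu$, then $2^{|\eta|}\in H\cap\theta$. This proves (a).

For (b), let $S=g[V_\eta]\cap\theta^*$. As $V_\eta\subseteq H$, we have $S\subseteq H\cap\theta^*=\mu$. The ordinal $\sup S$ is definable from $g$, $\eta$ and $\theta^*$, so it lies in $H$. It is at most $\mu$, and $\mu\notin H$. Hence $\sup S<\mu$.

By (a) and (b), $H$ satisfies the statement that no function maps any $V_\eta$ with $\eta<\theta^*$ cofinally into $\theta^*$. So does $V_\lambda$, and therefore $\theta^*$ is inaccessible. Finally, $\rho(e,\theta^*)\le\mu$ by (a), and the reverse inequality holds by Lemma~\ref{basic}(b).
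\end{proof}

\begin{theorem}\label{rules}
Let $a,e\in\cE$.
\begin{enumerate}
\item[(a)] $a(\rho(e,\theta))=\rho(ae,a\theta)$.
\item[(b)] $a''\rho(e,\theta)=\rho(a\circ e,a\theta)$. In particular, $a''\theta=\rho(a,a\theta)$.
\item[(c)] If $\crit(ea)<\theta$, then $\rho(ea,\theta)<\rho(e,\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu=\rho(e,\theta)$.

(a) This follows from Lemma~\ref{basic}(c), since $a(e\restriction V_\beta)=(ae)\restriction V_{a\beta}$.

(b) Let $\nu=\rho(a\circ e,a\theta)$. Given a function $f$ and $\eta<\mu$, there is $\beta<\mu$ with $(ef)[V_\eta]\cap\theta\subseteq\beta$. This holds by Lemma~\ref{star}(b) if $\mu<\theta$, and by inaccessibility if $\mu=\theta$. Applying $a$, we get
\[
((a\circ e)f)[V_{a\eta}]\cap a\theta\subseteq a\beta<a''\mu .
\]
Every element of $V_{a''\mu}$ lies in some such $V_{a\eta}$. So $H(a\circ e,a''\mu)\cap a\theta\subseteq a''\mu$, and $\nu\le a''\mu$.

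Conversely, let $\mu'=a^-\nu=\{\eta:a\eta<\nu\}$, which is a limit ordinal. Suppose that $x\in V_{\mu'}$ and $\beta=(ef)(x)<\theta$. Then $ax\in V_\nu$, and so
\[
a\beta=((a\circ e)f)(ax)\in H(a\circ e,\nu)\cap a\theta\subseteq\nu .
\]
Thus $\beta<\mu'$. It follows that $\mu\le\mu'$, and hence $a''\mu\le\nu$. The last assertion of (b) is the case $e=\id$.

(c) If $\mu=\theta$, apply Lemma~\ref{basic}(d). Otherwise let $H$ and $\theta^*$ be as in Lemma~\ref{star}, and fix $\beta$ with $\theta^*<\beta<\lambda$. Both $\theta^*$ and $(ea)\restriction V_{e\beta}=e(a\restriction V_\beta)$ belong to $H$. So $\rho(ea,\theta^*)\in H$, by Lemma~\ref{basic}(c). Also $\rho(ea,\theta^*)<\theta^*$, by Lemma~\ref{basic}(d). Since $H\cap\theta^*=\mu$, we conclude that
\[
\rho(ea,\theta)\le\rho(ea,\theta^*)<\mu. \qedhere
\]
\end{proof}

\section{The ordinals in $\Omega$}

We now specialize to embeddings in $\cP$ and cardinals in $\Gamma$. We first show that the resulting closure ordinals include all of $\Omega$, and then that each of them belongs to $\Omega$. After that we determine which of them are simple.

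\begin{definition}
For $0\le i<2^n$, let $\rho_n(i)=\rho(j_i,\gamma_n)$.
\end{definition}

By Lemma~\ref{basic}(c), $\rho(a,\gamma_n)=\rho_n([a]_n)$ for every $a\in\cP$.

\begin{lemma}\label{order}
For every $n$,
\[
\gamma_n=\rho_n(0)>\rho_n(1)>\dots>\rho_n(2^n-1),
\]
and $\rho_{n+1}(2^n+i)=\rho_n(i)$ for all $i<2^n$.
\end{lemma}

\begin{proof}
Clearly $\rho(\id,\gamma_n)=\gamma_n$. If $i+1<2^n$, then $\crit(j_ij)<\gamma_n$, so $\rho_n(i+1)<\rho_n(i)$ by Theorem~\ref{rules}(c). Now let $c=j_{2^n}$. By \eqref{shift} and Theorem~\ref{rules}(b),
\[
\rho_{n+1}(2^n+i)=\rho(c\circ j_i,c\gamma_n)=c''\rho_n(i).
\]
This equals $\rho_n(i)$, because $\rho_n(i)\le\gamma_n=\crit(c)$.
\end{proof}

We may therefore define, for $m\ge1$,
\begin{equation}\label{alpha}
\alpha_m=\rho_n(2^n-m)\qquad\text{for any $n$ with $2^n\ge m$.}
\end{equation}
The $\alpha_m$ form a strictly increasing sequence, and $\alpha_{2^n}=\gamma_n$. All of them are strong limit cardinals, by Lemma~\ref{star}(a).

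The next statement corresponds to \cite[Theorem 3.3]{J}, where it is derived from TH.

\begin{corollary}\label{nogap}
If $i<2^n$ and $j_i''\gamma_k\le\gamma_n$, then $j_i\gamma_k\le\gamma_n$.
\end{corollary}

\begin{proof}
Suppose that $j_i\gamma_k=\gamma_r$ with $r>n$. Then $i<2^{r-1}$, and so
$j_i''\gamma_k=\rho_r(i)>\rho_r(2^{r-1})=\gamma_{r-1}\ge\gamma_n$.
\end{proof}

\begin{lemma}\label{action}
Let $a\in\cP$, $1\le m<2^k$ and $a\gamma_k=\gamma_n$. Put
\[
l=2^n-\bigl([a]_n*_n(2^k-m)\bigr).
\]
Then $a\alpha_m=\alpha_l$ and $a''\alpha_{m+1}=\alpha_{l+1}$.
\end{lemma}

\begin{proof}
Let $i=2^k-m-1$, so that $\alpha_m=\rho_k(i+1)$ and $\alpha_{m+1}=\rho_k(i)$. By Theorem~\ref{rules},
\[
a\alpha_m=\rho_n([aj_{i+1}]_n)=\alpha_l,\qquad a''\alpha_{m+1}=\rho_n([a\circ j_i]_n).
\]
Since $a\alpha_m<\gamma_n$, we have $[aj_{i+1}]_n\ne0$. Hence \eqref{comp} gives $[a\circ j_i]_n=[aj_{i+1}]_n-1=2^n-(l+1)$.
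\end{proof}

\begin{corollary}\label{upper}
Let $a\in\cP$ and $l\ge1$, and let $m$ be least such that $a\alpha_m\ge\alpha_l$. Then $a^-\alpha_l=\alpha_m$. Consequently $\Omega\subseteq\{\alpha_m:m\ge1\}$.
\end{corollary}

\begin{proof}
If $m=1$, then $a''\alpha_m=\kappa\le\alpha_l$. If $m>1$, then $a\alpha_{m-1}<\alpha_l$, and Lemma~\ref{action} gives $a''\alpha_m\le\alpha_l$. In both cases \eqref{gap} applies.
\end{proof}

For the reverse inclusion we must recover $\rho(e,\theta)$ from a critical point. The plan is to enlarge the range of $e$ in finitely many steps, moving $\theta$ along as we go, until the range contains the image of $\theta$. The first of the next two lemmas ensures that this process stops. The second provides a single step. Like Dougherty's proof of $\Sigma\subseteq\Omega$, it uses an auxiliary embedding with a prescribed critical point.

\begin{lemma}\label{inhull}
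If $0<i<2^n$, then $\gamma_n\in H(j_i,\rho_n(i))$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{star} with $e=j_i$ and $\theta=\gamma_n$, and suppose that $\theta^*>\gamma_n$. Then $j_{i+1},\dots,j_{2^n}$ all have critical points below $\theta^*$. By repeated use of Theorem~\ref{rules}(c),
\[
\rho(j_{2^n},\theta^*)<\rho(j_i,\theta^*)=\rho_n(i)<\gamma_n .
\]
But $j_{2^n}$ fixes every ordinal below $\gamma_n$, so $\rho(j_{2^n},\theta^*)\ge\gamma_n$ by Lemma~\ref{basic}(a). This contradiction shows that $\theta^*=\gamma_n$.
\end{proof}

\begin{lemma}\label{step}
For all $e\in\cP$ and $\theta\in\Gamma$ there exist $a,b\in\cP$ such that:
\begin{enumerate}
\item[(a)] $\rng(a\circ e)\subseteq\rng(b)$;
\item[(b)] $a\beta<\crit(b)<a\theta$ for every $\beta\in\rng(e)\cap\theta$;
\item[(c)] $a''\rho(e,\theta)\le\rho(b,a\theta)<a(\rho(e,\theta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c\in\cA$ with $\crit(c)=\theta$, and put
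\[
a=c\circ e,\qquad d=ae,\qquad b=dc .
\]
By \eqref{laws} we have $a\circ e=d\circ a=d\circ c\circ e=b\circ d\circ e$. This proves (a).

For (b), note that $\crit(b)=d\theta$. If $\beta=e\eta<\theta$, then $a\eta=c\beta=\beta$, and therefore
\[
a\beta=a(e\eta)=d(a\eta)=d\beta<d\theta .
\]
Next let $\xi=e^-\theta$. Since $e$ maps $\xi$ into $\theta$, the elementarity of $a$ shows that $d$ maps $a\xi$ into $a\theta$. Now $a\xi=c(e\xi)\ge c\theta>\theta$, and so $d\theta<a\theta$.

Finally,
\[
a''\rho(e,\theta)=\rho(a\circ e,a\theta)\le\rho(b,a\theta)<\rho(d,a\theta)=a(\rho(e,\theta)).
\]
The two equalities are Theorem~\ref{rules}(b) and (a). The first inequality follows from part (a) and Lemma~\ref{basic}(b). The second follows from Theorem~\ref{rules}(c), because $b=dc$ and $\crit(b)<a\theta$.
\end{proof}

\begin{lemma}\label{lower}
Every $\rho_n(i)$ belongs to $\Omega$.
\end{lemma}

\begin{proof}
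We may assume that $i>0$. Let $e_0=j_i$ and $\theta_0=\gamma_n$. Given $e_r$ and $\theta_r$, let $a_r$ and $e_{r+1}$ be the embeddings $a$ and $b$ provided by Lemma~\ref{step}, and let $\theta_{r+1}=a_r\theta_r$. Put $\mu_r=\rho(e_r,\theta_r)$. By Lemma~\ref{step}(c) and \eqref{gap}, $\mu_r=a_r^-\mu_{r+1}$ for every $r$. It is therefore enough to show that some $\mu_r$ is in $\Omega$.

Let $u_0=\id$ and $u_{r+1}=a_r\circ u_r$, so that $u_r\gamma_n=\theta_r$. Define
\[
M_r=\{x\in V_\lambda:u_rx\in\rng(e_r)\},\qquad M=\bigcup_rM_r .
\]
Then $M_0=\rng(j_i)$, and $M_r\subseteq M_{r+1}$ by Lemma~\ref{step}(a). If $g\in M_r$ is a function and $x\in M_r\cap\dom(g)$, then $u_r(g(x))=(u_rg)(u_rx)\in\rng(e_r)$. So $M$ is closed under evaluation of functions.

Suppose that $\beta\in M_r\cap\gamma_n$. Then $u_r\beta\in\rng(e_r)\cap\theta_r$, and so $u_{r+1}\beta<\crit(e_{r+1})$ by Lemma~\ref{step}(b). Thus $u_{r+1}$ maps $V_{\beta+2}$ into $V_{\crit(e_{r+1})}$, which $e_{r+1}$ fixes pointwise. Hence $V_{\beta+2}\subseteq M_{r+1}$.

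It follows that $\mu=M\cap\gamma_n$ is a limit ordinal and that $V_\mu\subseteq M$. Therefore $H(j_i,\mu)\subseteq M$. In particular $H(j_i,\mu)\cap\gamma_n\subseteq\mu$, so $\mu\ge\rho_n(i)$. Lemma~\ref{inhull} now shows that $\gamma_n\in M$.

Fix $r$ with $\gamma_n\in M_r$. Then $\theta_r=e_r\delta$ for some $\delta$, which is inaccessible by elementarity. By Theorem~\ref{rules}(b), $\mu_r=e_r''\delta=\sup(\rng(e_r)\cap\theta_r)$. Lemma~\ref{step}(b), Lemma~\ref{basic}(a) and Lemma~\ref{step}(c) give, in turn,
\[
a_r''\mu_r\le\crit(e_{r+1})\le\mu_{r+1}<a_r\mu_r .
\]
Hence $\mu_r=a_r^-(\crit(e_{r+1}))\in\Omega$.
\end{proof}

\begin{theorem}\label{main}
The ordinals $\alpha_1<\alpha_2<\cdots$ defined by \eqref{alpha} are exactly the members of $\Omega$, and $\gamma_n=\alpha_{2^n}$. The members of $\Omega$ strictly between $\gamma_n$ and $\gamma_{n+1}$ are the $2^n-1$ ordinals
\[
\rho_{n+1}(2^n-1)<\dots<\rho_{n+1}(2)<\rho_{n+1}(1).
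\]
For $a\in\cP$ and $m\ge1$, choose $k$ with $2^k>m$, let $a\gamma_k=\gamma_n$, and put $\hat a(m)=2^n-([a]_n*_n(2^k-m))$. Put also $\hat a(0)=0$. Then, for all $m\ge1$,
\[
a\alpha_m=\alpha_{\hat a(m)},\qquad
a''\alpha_m=\alpha_{\hat a(m-1)+1},\qquad
a^-\alpha_m=\alpha_{\min\{l\,:\,\hat a(l)\ge m\}} .
\]
\end{theorem}

\begin{proof}
Corollary~\ref{upper} and Lemma~\ref{lower} show that $\Omega=\{\alpha_m:m\ge1\}$, and Lemma~\ref{order} gives the order. The formulas are those of Lemma~\ref{action} and Corollary~\ref{upper}, together with $a''\kappa=\kappa$.
\end{proof}

The formula for $\hat a$ is multiplication in $A_n$ written in the backward form of \cite[Section 2]{D2}. The formula for $a''$ says that $a''$ takes the successor of $\alpha$ in $\Omega$ to the successor of $a\alpha$. Laver had observed that this identity would follow from his conjecture \cite[Lemma 3.10]{J}.

The number $n$ in the theorem can be found from $k$ and a word for $a$ by means of \eqref{period}. So the order between any two ordinals built from $\kappa$ by the operations $a$, $a''$ and $a^-$ is decidable, and it does not depend on $j$ or $\lambda$. For critical points this was proved in \cite{L2}.

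It remains to locate $\Sigma$ inside $\Omega$. We do so by computing cofinalities.

\begin{lemma}\label{cof}
Let $0<i<2^n$ and $\xi=j_i^-\gamma_n$. Then $\rho_n(i)$ is the supremum of the ordinals below $\gamma_n$ that have the form $(j_if)(\gamma_n)$, and
\[
\xi\le\cf\rho_n(i)\le2^\xi .
\]
\end{lemma}

\begin{proof}
Write $e=j_i$ and $\theta=\gamma_n$. Let $K$ be the set of all values $(ef)(\theta)$, where $f\in V_\lambda$ is a function and $\theta\in\dom(ef)$. As with the hulls of Section 3, $K$ is an elementary submodel of $V_\lambda$ that includes $\rng(e)\cup\{\theta\}$. Let $T=K\cap\theta$ and $\nu=\sup T$. The set $T$ has no largest element.

By Lemma~\ref{inhull}, $K\subseteq H(e,\rho_n(i))$, so $\nu\le\rho_n(i)$. On the other hand, if $\eta\in T$ and $f$ is a function, then $\sup((ef)[V_\eta]\cap\theta)$ lies in $K$ and is less than $\theta$. It is therefore less than $\nu$. Thus $H(e,\nu)\cap\theta\subseteq\nu$, and $\nu=\rho_n(i)$.

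Since $\theta\le e\xi$, each element of $T$ is $(ef)(\theta)$ for some function $f\subseteq(\xi+1)\times\xi$. Hence $\cf\nu\le|T|\le2^\xi$.

Now let $\eta<\xi$, and let $\langle f_\zeta:\zeta<\eta\rangle$ be a sequence of such functions with $(ef_\zeta)(\theta)\in T$. Let $\langle g_\zeta:\zeta<e\eta\rangle$ be the image of this sequence under $e$. The ordinal
\[
\sup\bigl(\{g_\zeta(\theta):\zeta<e\eta,\ \theta\in\dom(g_\zeta)\}\cap\theta\bigr)
\]
lies in $K$, and it is less than $\theta$ because $e\eta<\theta$. Since $g_{e\zeta}=ef_\zeta$, it is a member of $T$ that bounds all the $(ef_\zeta)(\theta)$. Hence $\cf\nu>\eta$.
\end{proof}

\begin{corollary}\label{singular}
Every member of $\Omega\setminus\Gamma$ is a singular strong limit cardinal.
\end{corollary}

\begin{proof}
Such an ordinal is $\rho_n(i)$ for some $n$ and $i$ with $0<i<2^{n-1}$. It is a strong limit cardinal greater than $\gamma_{n-1}$. The embedding $j_i$ moves $\gamma_{n-1}$, so $j_i^-\gamma_n\le\gamma_{n-1}$. By Lemma~\ref{cof}, $\cf\rho_n(i)\le2^{\gamma_{n-1}}<\rho_n(i)$.
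\end{proof}

In what follows, $\xi^+$ denotes the least cardinal greater than $\xi$.

\begin{theorem}\label{simple}
Let $0<i<2^n$ and $p_n(i)=2^k$.
\begin{enumerate}
\item[(a)] If $p_{n+1}(i)=2^{k+1}$, then $\rho_n(i)=j_i''\gamma_k$. This ordinal is simple and has cofinality $\gamma_k$.
\item[(b)] If $p_{n+1}(i)=2^k$, then $\xi=j_i^-\gamma_n$ is singular, $\cf\rho_n(i)=\xi^+$, and $\rho_n(i)$ is not simple.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{double}, $j_i\gamma_k=\gamma_n$. Now apply Theorem~\ref{rules}(b).

(b) We have $\xi\in\Omega$ and $j_i''\xi\le\gamma_n\le j_i\xi$. If $\xi$ were in $\Gamma$, then Corollary~\ref{nogap} would give $j_i\xi=\gamma_n$, and the period would double by \eqref{double}. So $\xi$ is a singular strong limit cardinal above $\kappa$. Since cofinalities are regular, Lemma~\ref{cof} yields
\[
\xi<\cf\rho_n(i)\le2^\xi .
\]
This cofinality is not inaccessible, whereas $\cf(a''\gamma)=\gamma$ for all $a\in\cP$ and $\gamma\in\Gamma$. Hence $\rho_n(i)\notin\Sigma$.

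For the exact value, note that $\kappa$ is supercompact in $V_\lambda$. Indeed, if $\kappa\le\beta<\lambda$ and $e=j\circ\dots\circ j$ satisfies $e\kappa>\beta$, then $\{X\subseteq P_\kappa(\beta):e[\beta]\in eX\}$ is a normal fine measure. By Solovay's theorem \cite{So}, $2^\xi=\xi^+$ for every singular strong limit cardinal $\xi$ above a strongly compact cardinal. Applying this in $V_\lambda$ completes the proof.
\end{proof}

The following corollary removes both TH and UH from \cite[Theorem 4.8]{J}.

\begin{corollary}\label{unique}
Every simple ordinal strictly between $\gamma_n$ and $\gamma_{n+1}$ has exactly one representation $j_i''\gamma$ with $i<2^n$ and $\gamma\in\Gamma$. The pairs that occur are those with $0<i<2^n$ and $j_i\gamma=\gamma_{n+1}$, and a larger $i$ gives a smaller ordinal.
\end{corollary}

\begin{proof}
By Theorems~\ref{main} and~\ref{simple} and by \eqref{double}, the listed pairs give exactly the simple ordinals of the interval, in the stated order. Suppose that $i<2^n$ and $\gamma_n<j_i''\gamma<\gamma_{n+1}$. Then $j_i\gamma=\gamma_{n+1}$ by Corollary~\ref{nogap}, and so $j_i''\gamma=\rho_{n+1}(i)$. This ordinal determines $i$, and hence $\gamma$.
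\end{proof}

\begin{corollary}\label{false}
$\Sigma\ne\Omega$. The least member of $\Omega\setminus\Sigma$ is $\alpha_6$, and $\alpha_{2^n+2}\notin\Sigma$ for every $n\ge2$.
\end{corollary}

\begin{proof}
One period of each of the rows $1$, $2$, $3$ in $A_2$, $A_3$, $A_4$ is shown below.
\begin{equation}\label{table}
\begin{array}{c|l|l|l}
 &A_2&A_3&A_4\\ \hline
1&2,0&2,4,6,0&2,12,14,0\\
2&3,0&3,4,7,0&3,12,15,0\\
3&0&4,0&4,8,12,0
\end{array}
\end{equation}
The ordinals $\alpha_1,\alpha_2,\alpha_4$ are critical points. By Theorem~\ref{simple}, the ordinals $\alpha_3=\rho_2(1)=j''\gamma_1$ and $\alpha_5=\rho_3(3)=j_3''\gamma_1$ are simple. By the same theorem $\alpha_6=\rho_3(2)$ is not simple, and its cofinality is a successor cardinal.

For $n>2$ let $a=j_{2^{n-1}}\circ\dots\circ j_8\circ j_4$, so that $a\alpha_4=\alpha_{2^n}$. Since $\cf\alpha_5=\gamma_1<\crit(a)$, we have $a\alpha_5=a''\alpha_5=\alpha_{2^n+1}$. Hence $\alpha_{2^n+2}=a''\alpha_6$. This ordinal has the same cofinality as $\alpha_6$, so it is not simple.
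\end{proof}

\section{The failure of the Threshold Hypothesis}

For $a<2^n-1$, the \emph{threshold} $t_n(a)$ is the least $x$ with $a*_nx\ge2^{n-1}$. The Threshold Hypothesis \cite[3.1]{J} is the assertion
\begin{equation}\tag{TH}
\text{if $p_n(a)=2^k$ and $t_n(a)=c+1$, then $p_{k+1}(c)=2p_k(c)$.}
\end{equation}
Its weak form WTH \cite[5.2]{J} makes this assertion only when $a<2^{n-1}$ and $p_{n+1}(a)=2^{k+1}$.

By Theorem~\ref{simple}, the conclusion of TH says that $\rho_k(c)$ is simple. We now show that every member of $\Omega\setminus\Gamma$, simple or not, gives rise to a threshold. Thus the known bound $t_n(a)\le p_n(a)/2$ (see \cite[Section 2]{J}) is the only restriction on thresholds greater than $1$.

\begin{theorem}\label{thresholds}
Let $k\ge2$ and $0<c<2^{k-1}$. For every sufficiently large $n$ there is an $a<2^{n-1}$ such that
\begin{equation}\label{cross}
p_n(a)=2^k\qquad\text{and}\qquad 0<a*_nc<2^{n-1}<a*_n(c+1).
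\end{equation}
In particular, $t_n(a)=c+1$. If $c=1$, then at least one such pair $n,a$ also satisfies $p_{n+1}(a)=2^{k+1}$.
\end{theorem}

\begin{proof}
We first find one pair $n,a$. Let $m=2^k-c$, so that $\gamma_{k-1}\le\alpha_{m-1}<\alpha_m<\gamma_k$. By Theorem~\ref{main} there are $u\in\cP$ and $\gamma\in\Gamma$ with $\alpha_m=u^-\gamma$. Then $u\alpha_{m-1}<\gamma\le u\alpha_m$. The cardinal $u\alpha_m$ is singular by Corollary~\ref{singular}, so it is not in $\Gamma$. If $n$ is least such that $u\alpha_m<\gamma_n$, we therefore have
\begin{equation}\label{straddle}
u\alpha_{m-1}<\gamma_{n-1}<u\alpha_m<\gamma_n .
\end{equation}
Let $a=[u]_n$. The embeddings $u$ and $j_a$ agree at $\alpha_{m-1}$ and at $\alpha_m$, so we may assume that $u=j_a$.

By \eqref{straddle}, $u\gamma_{k-1}<\gamma_n$, and $u\gamma_k=\gamma_r$ for some $r\ge n$. So $p_n(a)=2^k$, by \eqref{period}. By Lemma~\ref{action}, $u\alpha_m=\alpha_l$ and $u\alpha_{m-1}=\alpha_{l'}$, where
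\[
l=2^r-(a*_rc),\qquad l'=2^r-(a*_r(c+1)).
\]
The inequalities \eqref{straddle} say that $0<l'<2^{n-1}<l<2^n$. Reducing modulo $2^n$, we obtain $a*_nc=2^n-l$ and $a*_n(c+1)=2^n-l'$. This proves \eqref{cross}. By \eqref{row}, it follows that $a<2^{n-1}$ and $t_n(a)=c+1$.

If $c=1$, then $\alpha_{m+1}=\gamma_k$, and so $u''\gamma_k=\alpha_{l+1}\le\gamma_n$. Corollary~\ref{nogap} then gives $r=n$, and $p_{n+1}(a)=2^{k+1}$ by \eqref{double}.

Finally, we pass from $n$ to $n+1$. Suppose that $a<2^{n-1}$ satisfies \eqref{cross}. Let $d=2^{n-1}$ and $a'=d+a<2^n$. We have $a'=[j_d\circ j_a]_{n+1}$ by \eqref{shift}, and $p_{n+1}(d)=2^n$ by \eqref{double}. Hence, for every $x$,
\[
a'*_{n+1}x=d*_{n+1}(a*_{n+1}x)=d*_{n+1}(a*_nx).
\]
The map $y\mapsto d*_{n+1}y$ is strictly increasing on $\{0,\dots,2^n-1\}$. It sends $0$ to $0$ and $2^{n-1}$ to $2^n$. So $a'$ satisfies \eqref{cross} with $n+1$ in place of $n$.
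\end{proof}

\begin{corollary}
TH fails in $A_n$ for all sufficiently large $n$, and WTH is false.
\end{corollary}

\begin{proof}
Take $k=3$ and $c=1$ in Theorem~\ref{thresholds}. By \eqref{table}, $p_4(1)=p_3(1)=4$.
\end{proof}

Biane \cite[Section 5.2]{B} uses a slightly different threshold. For $0<a<2^{n-1}$, the number he attaches to $2^n-a$ counts the entries in one period of row $a$ of $A_n$ that lie in the interval $[1,2^{n-1}]$. In computations up to $2^{31}$ he found only values of the form $2^r-2^s$, and he asked whether this always holds. For the element $a$ of Theorem~\ref{thresholds} the count is $c$, so the answer is negative.

\begin{corollary}
Every positive integer occurs as a threshold in Biane's sense. \qed
\end{corollary}

Although the results of this section are statements about finite algebras, our proofs use the embedding $j$. We have not proved them in ZFC alone, and we have no explicit upper bound for the least $n$ at which TH fails. By Jech's computations that $n$ exceeds $30$. Nor do we decide UH itself or the Twin Hypothesis of \cite{J}; neither is needed for the description of $\Sigma$ or of $\Omega$.

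\section{Appendix. The members of $\Omega$ up to $\gamma_4$}

The table is obtained from Theorems~\ref{main} and~\ref{simple} and the periods in $A_n$ for $n\le5$. Its simple entries are the first twelve entries of the list in \cite[Section 6]{J}. In each of the other four cases $p_n(i)=4$, so $j_i^-\gamma_n$ is the only member of $\Omega$ strictly between $\gamma_1$ and $\gamma_2$, namely $\alpha_3$.

\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|l|l}
m&\alpha_m&\text{simple form}&\text{cofinality}\\ \hline
1&\rho_0(0)&\gamma_0&\gamma_0\\
2&\rho_1(0)&\gamma_1&\gamma_1\\
3&\rho_2(1)&j_1''\gamma_1&\gamma_1\\
4&\rho_2(0)&\gamma_2&\gamma_2\\
5&\rho_3(3)&j_3''\gamma_1&\gamma_1\\
6&\rho_3(2)&\text{none}&\alpha_3^+\\
7&\rho_3(1)&\text{none}&\alpha_3^+\\
8&\rho_3(0)&\gamma_3&\gamma_3\\
9&\rho_4(7)&j_7''\gamma_1&\gamma_1\\
10&\rho_4(6)&\text{none}&\alpha_3^+\\
11&\rho_4(5)&\text{none}&\alpha_3^+\\
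12&\rho_4(4)&j_4''\gamma_3&\gamma_3\\
13&\rho_4(3)&j_3''\gamma_2&\gamma_2\\
14&\rho_4(2)&j_2''\gamma_2&\gamma_2\\
15&\rho_4(1)&j_1''\gamma_2&\gamma_2\\
16&\rho_4(0)&\gamma_4&\gamma_4
\end{array}
\]

\end{document}
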